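\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sort}{\mathrm{sort}}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\eps}{\epsilon}
\renewcommand{\paragraph}[1]{\vspace{0.2cm}\noindent\textbf{#1}}
\newcommand{\subpar}[1]{\vspace{0.15cm}\noindent\textit{#1}}

\title{External Memory Constrained Delaunay Triangulation\\ at the Cost of Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the construction of planar \textit{constrained Delaunay triangulations} in the external memory model. The sorting bound was known to be achievable only when all constraining segments fit in internal memory (Agarwal, Arge and Yi, 2005). We give an algorithm that uses $O(\frac NB\log_{M/B}\frac NB)$ expected I/Os for any number of segments, where $N$ is the number of vertices, $M$ the memory size and $B$ the block size. This matches the optimal bound for the unconstrained problem. The algorithm is a deterministic reduction to a constant number of linear-size batches of sorting, ray shooting, dominance queries and ordinary Delaunay triangulations. For integer coordinates, the same reduction gives $O(\log N)$ time with $N$ processors on a PRAM and $N\cdot 2^{O(\sqrt{\log\log N})}$ expected time on a word RAM with bit interleaving.
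\end{abstract}

\section{Introduction}

The \textit{constrained Delaunay triangulation} (CDT) is one of the basic structures of computational geometry. The input is a set $P$ of $N$ points in the plane, called \textit{vertices}, and a set $S$ of non-crossing segments with endpoints in $P$, which we call \textit{walls}. The CDT is the triangulation of $P$ that contains all walls, and in which every other edge has a circle through its endpoints that encloses no vertex visible from the edge. For $S=\emptyset$ it is the ordinary Delaunay triangulation.

Among the triangulations that contain $S$, the CDT maximizes the smallest angle~\cite{LL86}, and it is the usual starting point of mesh generation~\cite{BE95}. In geographic information systems it turns elevation samples into a terrain model that respects rivers, roads and other breaklines. Such inputs are often far larger than internal memory.

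We therefore work in the external memory model~\cite{AV88}. Internal memory holds $M$ records, one I/O moves a block of $B$ records to or from disk, and only I/Os are charged. Sorting $N$ records takes $O(\sort(N))$ I/Os, where $\sort(N)=\frac NB\log_{M/B}\frac NB$. Convex hulls, triangulations of planar subdivisions and ordinary Delaunay triangulations have been computable within this bound since the 1990s. The question addressed here is whether the same holds for the CDT.

\subsection{Previous Work}

\paragraph{RAM Model.} The CDT was introduced by Lee and Lin~\cite{LL86}. Chew~\cite{Chew89}, Wang and Schubert~\cite{WS87} and Seidel~\cite{Seidel88} construct it in $O(N\log N)$ time, by divide and conquer or by plane sweep. For a simple polygon, linear time was obtained by Klein and Lingas~\cite{KL96} with randomization and by Chin and Wang~\cite{CW98} without it. Both algorithms cut the polygon into histograms, which are easier to handle, and merge the results. In practice one usually starts with the Delaunay triangulation and inserts the walls one at a time. Even in random order, this causes $\Theta(N\log^2|S|)$ expected structural changes in the worst case~\cite{AAY05,SB15}.

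\paragraph{External Memory Model} (see Table~\ref{tab:results}). The ordinary Delaunay triangulation can be built in $O(\sort(N))$ expected I/Os~\cite{GTVV93,CFMMR01}. Agarwal, Arge and Yi~\cite{AAY05} obtained this bound for the CDT, provided that all walls fit in internal memory. For more walls their algorithm performs well in experiments, but the bound no longer holds. Other practical methods for large inputs have been proposed~\cite{WHT06}. To our knowledge the general case has been open since~\cite{AAY05}, and we know of no published worst-case bound better than that of running a RAM algorithm on disk.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Reference & Number of walls & I/Os & \\
\hline
RAM algorithms~\cite{Chew89,Seidel88,WS87} & any & $O(N\log N)$ & D\\
Goodrich et al.~\cite{GTVV93}, Crauser et al.~\cite{CFMMR01} & $0$ & $O(\sort(N))$ & R\\
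Agarwal, Arge and Yi~\cite{AAY05} & $O(M)$ & $O(\sort(N))$ & R\\
\hline
This paper & any & $O(\sort(N))$ & R\\
\hline
\end{tabular}
\caption{Bounds for constructing the CDT in external memory. D marks deterministic bounds and R expected bounds of randomized algorithms.}
\label{tab:results}
\end{table}

\paragraph{Other Models.} There is a similar gap elsewhere. The ordinary Delaunay triangulation can be computed in randomized $O(\log N)$ time with $N$ processors~\cite{RS92}, and in $o(N\log N)$ expected time on the word RAM~\cite{CP10,BM11}. We are not aware of either bound for the CDT of an arbitrary set of walls.

\subsection{Our Results}

We remove the restriction on the number of walls.

\begin{theorem}[Main result]
\label{thm:main}
The constrained Delaunay triangulation of $N$ vertices in general position and any set of walls can be computed in $O(\sort(N))$ expected I/Os.
\end{theorem}

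Under the standard assumption that records are indivisible, and whenever $\sort(N)=O(N)$, this is optimal already for $S=\emptyset$~\cite{GTVV93,AM99}.

The theorem comes from a reduction that does not depend on the memory hierarchy. A \textit{batch} is one call, on an input of total size $O(N)$, to one of four primitives: sorting and scanning, ray shooting in a fixed direction, planar dominance minima, or ordinary Delaunay triangulation of a family of subsets of $P$. The primitives are specified in Section~\ref{sec:prelim}.

\begin{theorem}[Reduction]
\label{thm:reduction}
The CDT can be computed deterministically with $O(1)$ batches.
\end{theorem}

\begin{corollary}
\label{cor:models}
Suppose that the coordinates are integers that fit in a word, and that the bits of two words can be interleaved in constant time. Then the CDT can be computed
(i) in $O(\log N)$ time with high probability on a CREW PRAM with $N$ processors, and
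(ii) in $N\cdot2^{O(\sqrt{\log\log N})}$ expected time on the word RAM.
\end{corollary}

As in earlier work~\cite{Lingas89,Seidel88,JW93}, we approach the CDT through the bounded Voronoi diagram, which assigns each point of the plane to its nearest visible vertex. Around each vertex $u$ we place a constant number of thin cones and split them along the walls at $u$. Each piece is extended until it first sees a vertex. We call the resulting convex region a \textit{thin beam}. The \textit{cell} of the beam consists of those of its points that have $u$ as a nearest visible vertex.

A vertex $v\ne u$ is a \textit{neighbor} of the beam if some point $c$ of the cell sees $v$ and has $|cv|=|cu|$. It is a \textit{long} neighbor if this happens with $|uv|\ge|cu|/200$, and a \textit{short} neighbor if it happens with $|uv|<|cu|/200$. A vertex $v\neq u$, visible or not, is \textit{safe} for the beam if no point of the cell is closer to $v$ than to $u$. Given a list of safe vertices that includes all neighbors, we can compute the cell as an ordinary Voronoi cell. Two auxiliary results, proved in Sections~\ref{sec:long} and~\ref{sec:short}, supply such lists.

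\begin{theorem}[Long neighbors]
\label{thm:long}
With $O(1)$ batches we can compute, for every thin beam, a list of safe vertices that includes all its long neighbors. The lists have total length $O(N)$.
\end{theorem}

\begin{theorem}[Short neighbors]
\label{thm:short}
With $O(1)$ batches we can compute, for every thin beam, a list of safe vertices that includes all its short neighbors. The lists have total length $O(N)$.
\end{theorem}

Section~\ref{sec:overall} derives Theorems~\ref{thm:main} and~\ref{thm:reduction} from these two statements. The computation of the beams themselves is postponed to Section~\ref{sec:beams}, and Corollary~\ref{cor:models} to Appendix~\ref{app:models}.

The main obstacle for earlier methods is that random sampling works badly with walls. The circumcircle of a single CDT triangle may contain many vertices, each hidden by a different wall, so a sample can expose vertices that should be hidden. This is why the algorithm of~\cite{AAY05} needs all walls in memory.

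We do not sample. We form groups of vertices, of total size $O(N)$, such that each pair of neighbors lies in a group with no vertex inside the circle of that pair. The pair is then an ordinary Delaunay edge of the group. For long neighbors, every beam has to act at only one scale. Short neighbors of a vertex can occur at arbitrarily many scales. We handle these by chaining the scales together, using the fact that a chain of empty wide cones of growing size forces one long right-angled cone to be empty.

\subsection{Notation and Preliminaries}
\label{sec:prelim}

\paragraph{Model and Primitives.} We make the customary assumption $M\ge B^2$, although the reduction does not use it. Computation in internal memory is free. Besides arithmetic, we use it to round coordinates to binary grids. Every record that we create can be specified by $O(1)$ input points and $O(\log N)$ further bits. Each of the following primitives takes $O(\sort(n))$ I/Os on an input of size $n\ge M$.
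\begin{enumerate}[(1)]\itemsep.1em
\item \textit{Sorting and scanning}~\cite{AV88}. A scan replaces each record by $O(1)$ records computed from it, or performs a segmented prefix computation.
\item \textit{Ray shooting.} Given non-crossing segments, query points and a direction, find the first segment hit by the open ray from each query point. This is the batched point location, or endpoint dominance, problem of Arge, Vengroff and Vitter~\cite{AVV07}.
\item \textit{Dominance minima.} Given weighted points in the plane, find for each one the lightest point that exceeds it in both coordinates. This is a distribution sweep~\cite{GTVV93}: sweep downwards over $\Theta(M/B)$ vertical slabs, keep the lightest point seen so far in each slab, let every point consult the slabs to its right, and recurse within the slabs.
\item \textit{Delaunay triangulations.} Given a family of subsets of $P$, compute the ordinary Delaunay triangulation and Voronoi diagram of each. The sets that fit in memory are handled in one scan. A larger set of size $n_i$ takes $O(\sort(n_i))$ expected I/Os~\cite{GTVV93,CFMMR01}.
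\end{enumerate}

\paragraph{Frames and Cones.} Let $\delta=1/200$ and $\eps=\delta/40$. A \textit{frame} is the coordinate system rotated about the origin. Once a frame is chosen, the coordinates $p_x,p_y$ of a point $p$, and words such as ``horizontal'' and ``lowest'', refer to it. We fix a constant number of frames with rational rotation matrices, closed under the half turn, such that every nonzero vector $d$ satisfies $|d_x|\le(\eps/4)d_y$ in some frame. In a given frame, let
\[
\Gamma_m(u)=\{p: |p_x-u_x|<m\,(p_y-u_y)\},\qquad
\Delta_m(u,h)=\{p\in\Gamma_m(u): p_y-u_y<h\}.
\]
\textit{General position} means that no three vertices are collinear and no four are cocircular. After a slight rotation of the input, which may be symbolic, we may also assume that in no frame do two vertices lie on a line that is horizontal or parallel to a side of $\Gamma_\eps$, $\Gamma_1$ or $\Gamma_2$.

All disks are open. If a disk $D$ with center $c$ and radius $r$ has $u$ on its boundary, then for $p\neq u$
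\begin{equation}
\label{eq:disk}
p\in D\iff |up|<2r\cos\angle cup .
\end{equation}
In particular,
\begin{equation}
\label{eq:thin}
c\in\Gamma_\eps(u)\quad\Longrightarrow\quad c\in\Delta_\eps(u,3r/2)\subseteq D .
\end{equation}

\paragraph{Rooms.} A point is \textit{free} if it is not a vertex and lies on no wall. Let $\cF$ be the set of free points. A point $p$ \textit{sees} $q$ if the open segment $pq$ is free. Each wall has two \textit{sides}. The open half-plane on side $\sigma$ is \textit{in front of} $\sigma$, and the opposite open half-plane is \textit{behind} $\sigma$.

Let $X$ be an open convex set. A \textit{room} of $X$ is a connected component $K$ of $X\cap\cF$ such that $\cl K\cap X$ contains no vertex, where $\cl K$ is the closure. A wall \textit{bounds} $K$ if it meets $\cl K\cap X$. The following elementary lemma is proved in Appendix~\ref{app:rooms}.

\begin{lemma}
\label{lem:room}
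Let $X$ be open and convex, let $p\in X\cap\cF$, and let $K$ be the component of $p$ in $X\cap\cF$.
\begin{enumerate}[(a)]\itemsep0em
\item $K$ is a room if and only if $p$ sees no vertex in $X$.
\item Let $K$ be a room. The line of each bounding wall meets $X$ in a \emph{chord} that is contained both in the wall and in $\cl K$. Moreover, $K$ consists of the points of $X$ that are in front of one particular side of each bounding wall. Hence $K$ is convex.
\item If $K$ is a room and $Y\subseteq X$ is open and convex, then $K\cap Y$ is empty or a room of $Y$.
\end{enumerate}
\end{lemma}

The sides in (b) are the \textit{bounding sides} of $K$. We often use two consequences. Every point of a room sees every other point of its closure. A connected free subset of $X$ that meets a room is contained in it.

By the standard definition~\cite{LL86,BE95} and Lemma~\ref{lem:room}(a), a pair $uv\notin S$ is a CDT edge if and only if the open segment $uv$ lies in a room of some disk with $u$ and $v$ on its boundary. Suppose that two vertices $u,v\in\partial D$ lie in the closure of a room $K$ of a disk $D$. If the open segment $uv$ is not in $K$, then by convexity it lies on the line of a bounding wall, and by general position $uv$ is that wall. In both cases $uv$ is a CDT edge.

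\paragraph{Beams.} Fix a frame, a vertex $u$ and $m\in\{\eps,2\}$. For small $h_0$, the triangle $\Delta_m(u,h_0)$ contains no vertex and meets only walls incident to $u$. These walls split it into \textit{wedges}. Take a point $p$ in a wedge. Let $h$ be the height above $u$ of the lowest vertex of $\Gamma_m(u)$ seen by $p$, or $h=\infty$ if there is none. Then $p$ lies in a room $T$ of $\Delta_m(u,h)$. This room contains the whole wedge, so no other point of the wedge gives a smaller value of $h$. By symmetry, $h$ and $T$ do not depend on $p$.

We call $T$ a \textit{beam} with \textit{apex} $u$ and \textit{height} $h(T)=h$. It is \textit{thin} if $m=\eps$ and \textit{wide} if $m=2$. Since $|S|\le3N$, there are $O(N)$ beams. Beams are the empty regions that define the $\Theta$-graph among obstacles~\cite{Clarkson87,BR14}.

\begin{lemma}
\label{lem:beam}
Let $K$ be a room of a disk $D$ and let $u\in\cl K$ be a vertex. Let $\Delta=\Delta_m(u,h)\subseteq D$ with $m\in\{\eps,2\}$ and $K\cap\Delta\ne\emptyset$. Then there is a beam $T$ for this frame and this $m$, with apex $u$, such that $h(T)\ge h$ and $T\cap\Delta=K\cap\Delta$.
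\end{lemma}
\begin{proof}
The set $K\cap\Delta$ is a room of $\Delta$. It contains the open segment from any of its points to $u$, so it contains a point $p$ of some wedge. As $p$ sees no vertex in $\Delta$, the beam $T$ of this wedge has height at least $h$. Both $T\cap\Delta$ and $K\cap\Delta$ are rooms of $\Delta$ containing $p$, so they are equal.
\end{proof}

For a thin beam $T$ with apex $u$, let $D(c)$ denote the disk with center $c$ and radius $|cu|$. The cell of $T$ is
\[
V(T)=\{c\in T: c\text{ sees no vertex in }D(c)\}.
\]
For $c\in V(T)$, let $K(c)$ be the room of $D(c)$ that contains $c$. It contains the open segment $uc$. A vertex is safe for $T$ if it lies in no disk $D(c)$ with $c\in V(T)$. If $v$ is a neighbor of $T$ by way of the point $c$, then $v\in\partial D(c)\cap\cl{K(c)}$.

\paragraph{Anchors.} An \textit{anchor} is either a free point, or a point in the relative interior of a wall together with a side $\sigma$ of that wall. A set \textit{holds} the anchor if it contains all points sufficiently close to it; in the second case only points in front of $\sigma$ are required. Finitely many sets that hold the same anchor have a common point. A room holds each of its own points. It also holds each point of the chord of a bounding side, because different chords are disjoint.

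\section{Overall Algorithm}
\label{sec:overall}

This section proves Theorems~\ref{thm:main} and~\ref{thm:reduction}, with Theorems~\ref{thm:long} and~\ref{thm:short} as black boxes. There are two kinds of CDT edges, according to whether the center of the empty disk lies in the room or behind one of its walls. They correspond to the primary and secondary sheets of Seidel's extended Voronoi diagram~\cite{Seidel88,JW93}. We prove directly what we need about them.

\paragraph{The Algorithm.}
\begin{enumerate}\itemsep.2em
\item Compute all beams. By Lemma~\ref{lem:computebeams}, each has at most two bounding sides.
\item For each thin beam $T$ with apex $u$, let $C(T)$ be the union of its two lists from Theorems~\ref{thm:long} and~\ref{thm:short}. Compute the closed cell $\Vor(T)$ of $u$ in the ordinary Voronoi diagram of $\{u\}\cup C(T)$.
\item Report $uv$ whenever $v$ defines an edge of $\Vor(T)$ whose relative interior meets $T$.
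\item For each side $\sigma$ of each wall $s$, form a set $P_\sigma$. It contains the endpoints of $s$, and the apex of every thin beam $T$ that is bounded by $\sigma$ along a chord meeting $\Vor(T)$. Report every Delaunay edge of $P_\sigma$ whose dual Voronoi edge has a point behind $\sigma$.
\item Report the walls, and remove duplicates.
\end{enumerate}

\paragraph{Cells.} We first show that Step~2 recovers the cells.

\begin{lemma}
\label{lem:cell}
Let $T$ be a thin beam with apex $u$, and let $c\in T\setminus V(T)$. The segment from $u$ to $c$ has a last point $c^*$ in $V(T)$. This point sees a vertex $v$ with $|c^*v|=|c^*u|$ and $|cv|<|cu|$. Consequently $V(T)=T\cap\Vor(T)$.
\end{lemma}
\begin{proof}
The open segment $uc$ lies in $T$. Choose $p$ on it so close to $u$ that $D(p)$ contains no vertex. As $c'$ moves from $p$ to $c$, the disks $D(c')$ grow, and $p$ and $c'$ lie in the same component of $D(c')\cap\cF$. So $c'\in V(T)$ if and only if $p$ sees no vertex in $D(c')$. Hence there is a last such point $c^*$, and $p$ sees a vertex $v\in\partial D(c^*)$ that lies in all later disks. The open segment $pv$ lies in $K(c^*)$, so $c^*$ sees $v$.

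Thus $v$ is a neighbor, so $v\in C(T)$ and $c\notin\Vor(T)$. Conversely, $V(T)\subseteq\Vor(T)$ because all vertices of $C(T)$ are safe.
\end{proof}

\paragraph{Wall Sets.} The sets $P_\sigma$ have the following two properties.

\begin{lemma}
\label{lem:wall}
Let $\sigma$ be a side of a wall $s$.
\begin{enumerate}[(a)]\itemsep0em
\item If $u\in P_\sigma$ is not an endpoint of $s$, then $u$ is in front of $\sigma$, its orthogonal projection $u'$ onto the line of $s$ lies in the relative interior of $s$, and $u$ sees $u'$.
\item Let $D$ be a disk with center behind $\sigma$, and let $K$ be a room of $D$ bounded by $\sigma$. Then every vertex $u\in\partial D\cap\cl K$ belongs to $P_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $T$ be a beam that put $u$ in $P_\sigma$, and let $f\in\Vor(T)$ be a point of its chord on $\sigma$. The vertex $u$ lies in $\cl T$ and not on the line of $s$, so it is in front of $\sigma$. The open segment $uf$ therefore lies in $T\cap\Vor(T)=V(T)$. Fix a point $p$ on it. For every $c$ between $p$ and $f$ we have $p\in K(c)$. The union of these disks $D(c)$ is $D(f)$, so $p$ sees no vertex in $D(f)$.

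The room of $p$ in $D(f)$ contains the open segment $uf$. Hence $\sigma$ bounds it, and the chord is a diameter of $D(f)$. By convexity, the room contains the interior of the triangle spanned by $u$ and this diameter. The point $u'$ is interior to the diameter, and the claim follows.

(b) We may assume that $u$ is not an endpoint of $s$, so it is in front of $\sigma$. The segment from $u$ to the center of $D$ crosses the chord at a point $f$. The open segment $uf$ lies in $K$, and $D(f)\subseteq D$. Choose a frame with $f\in\Gamma_\eps(u)$. By~\eqref{eq:thin} and Lemma~\ref{lem:beam}, some thin beam $T$ with apex $u$ agrees with $K$ in an open triangle containing $f$. So $T$ is bounded by $\sigma$, with $f$ on the chord. Every point $c$ of the open segment $uf$ lies in $T\cap K$ and has $D(c)\subseteq D$, so $c\in V(T)$. As $\Vor(T)$ is closed, $f\in\Vor(T)$.
\end{proof}

\paragraph{Every Reported Edge is a CDT Edge.} Suppose that Step~3 reports $uv$ because of a point $c\in T$. The points just beyond $c$ on the ray from $u$ lie in $T\setminus\Vor(T)$, so $c$ is the last point of $V(T)$ on this ray. By Lemma~\ref{lem:cell}, $c$ sees a neighbor at distance $|cu|$. This neighbor lies in $C(T)$. It equals $v$, because $c$ is in the relative interior of the Voronoi edge. Hence $u,v\in\cl{K(c)}$, and $uv$ is a CDT edge.

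Suppose that Step~4 reports $uv\ne s$. Then there is a disk $D$ with center behind $\sigma$, with $u,v\in\partial D$, and with no point of $P_\sigma$ inside. Say that $u$ is not an endpoint of $s$. Its projection $u'$ is closer to the center than $u$ is, so $u'\in D\cap s$. The endpoints of $s$ are not in $D$, so $s$ contains a full chord $e$ of $D$.

Consider the disks with chord $e$ whose centers are at least as far behind $\sigma$ as that of $D$. Call their parts in front of $\sigma$ their \textit{caps}. The caps are nested and shrink towards $e$. A sufficiently flat cap is free, since other walls can touch $\cl e$ only at an endpoint of $s$, and then at a positive angle. Let $p$ be a point of such a cap.

Assume that $p$ sees a vertex in $D$. All such vertices lie in the cap of $D$, because $s$ hides the rest of $D$. Choose the one, $w$, for which the disk $D'$ of the family through $w$ has the smallest cap. Then $p$ lies in a room of $D'$. This room is bounded by $\sigma$ and has $w$ in its closure. By Lemma~\ref{lem:wall}(b) we get $w\in P_\sigma\cap D$, a contradiction.

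So $p$ lies in a room $K$ of $D$, and $K$ is bounded by $\sigma$. Each of $u$ and $v$ is either an end of $e$, or is joined to $e$ by a free segment inside the cap, by Lemma~\ref{lem:wall}(a). Hence $u,v\in\cl K$, and $uv$ is a CDT edge.

\paragraph{Every CDT Edge is Reported.} Let $uv\notin S$ be a CDT edge, and let $D$ be a disk through $u$ and $v$ with a room that contains the open segment $uv$. At most one more vertex lies on $\partial D$. Move the center slightly along the bisector of $uv$, away from that vertex if there is one. The set of vertices inside the disk does not change, so $uv$ still lies in a room $K$. We may thus assume that $u$ and $v$ are the only vertices on $\partial D$, and that the center $c$ lies on no line of a wall, unless that line is the bisector. The line of a bounding wall is not the bisector, since the midpoint of $uv$ is in $K$. By Lemma~\ref{lem:room}(b), two cases remain.

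\begin{enumerate}[(i)]\itemsep.2em
\item $c\in K$. Choose a frame with $c\in\Gamma_\eps(u)$. By~\eqref{eq:thin} and Lemma~\ref{lem:beam}, $c$ lies in a thin beam $T$ with apex $u$. Then $c\in V(T)$ and $v$ is a neighbor of $T$. No third vertex is at distance $|cu|$ from $c$, so $c$ is in the relative interior of the edge of $\Vor(T)$ defined by $v$. Step~3 reports $uv$.

\item $c$ is behind a bounding side $\sigma$ of $K$. By Lemma~\ref{lem:wall}(b), $u,v\in P_\sigma$. The endpoints of the wall are not in $D$. Suppose that another vertex $w\in P_\sigma$ is in $D$. Its projection $w'$ is closer to $c$, so it is on the chord. By Lemma~\ref{lem:wall}(a) the open segment $ww'$ is free, so it lies in $K$. Then $w\in\cl K\cap D$, which is impossible. Hence $D\cap P_\sigma=\emptyset$, and Step~4 reports $uv$.
\end{enumerate}

\subpar{Bounding the cost:} Step~1 takes $O(1)$ batches by Lemma~\ref{lem:computebeams}. The lists $C(T)$ take $O(1)$ batches and have total length $O(N)$, so one more batch gives all cells $\Vor(T)$. Step~3 clips each Voronoi edge against a polygon of constant size. In Step~4, a chord is intersected with the half-planes of $\Vor(T)$ by computing a minimum and a maximum in a scan. Each thin beam contributes to at most two sets $P_\sigma$, so these sets have total size $O(N)$ and form one batch. Sorting the reported edges around their endpoints gives the triangles and their adjacencies. This proves Theorem~\ref{thm:reduction}. Each batch costs $O(\sort(N))$ expected I/Os, and Theorem~\ref{thm:main} follows.

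\section{Long Neighbors}
\label{sec:long}

Here we prove Theorem~\ref{thm:long}. If $v$ is a long neighbor of a beam at $u$, and $uv$ is not a wall, then the thin beam from $u$ \textit{towards $v$} has height close to $|uv|$. Both vertices therefore know the scale of their distance, and they can meet at a grid point between them. For points without walls, L\"offler and Mulzer~\cite{LM12} use cones in a related way to let each point take part in only $O(1)$ subproblems.

\paragraph{The Groups.} Let $T$ be a thin beam of finite height, and let $\lambda$ be a power of two with
$\eps h(T)/20<\lambda\le\eps h(T)/8$. In its own frame, $T$ \textit{registers} the following anchors at scale $\lambda$:
\begin{enumerate}\itemsep0em
\item every point of $\lambda\Z^2$ that lies in $T$;
\item every point with $y$-coordinate in $\lambda\Z$ on the chord of a bounding side of $T$, together with that side.
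\end{enumerate}
A beam registers $O(1/\eps)=O(1)$ anchors and holds all of them. Opposite frames have the same grids. A \textit{group} consists of the beams, from one pair of opposite frames, that register the same anchor at the same scale. These beams have a common point. Two of them with the same apex would share the segment from that point to the apex, and would be the same beam. So the apexes in a group are distinct.

We compute the Delaunay triangulation of the apexes of each group. We \textit{accept} an edge $uv$ of it if the midpoint of $uv$ lies in both beams of the group that have apexes $u$ and $v$. In that case $u$ sees $v$. We also accept every wall.

\paragraph{The Lists.} Measure directions by their angle in $(-\pi,\pi]$ from the positive $y$-axis. A vertex $v$ \textit{faces} a thin beam $T$ with apex $u$ if, in the frame of $T$, no wall leaves $u$ in a direction strictly between that of $v$ and that of a point of $T$. For each accepted pair $uv$, taken in both orders, we add $v$ to the list of every thin beam with apex $u$ that it faces. There are at most two such beams in each frame.

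\begin{lemma}
Every vertex in the list of $T$ is safe for $T$.
\end{lemma}
\begin{proof}
Let $u$ be the apex of $T$, and suppose that a listed vertex $v$ lies in $D(c)$ for some $c\in V(T)$. Then $\angle cuv<\pi/2$. Since $v$ faces $T$, the points close to $u$ in the interior of this angle are free. They lie in $D(c)$ and are adjacent to the segment $uc$, so they lie in $K(c)$. Hence the points of $uv$ close to $u$ lie in $\cl{K(c)}$; this also holds if the angle is zero. If $uv$ is a wall, it bounds $K(c)$ and has an endpoint in $D(c)$, contrary to Lemma~\ref{lem:room}(b). Otherwise the open segment $uv$ is free, so it lies in $K(c)$. Then $v\in\cl{K(c)}\cap D(c)$, again a contradiction.
\end{proof}

\begin{lemma}
Every long neighbor of $T$ is in the list of $T$.
\end{lemma}
\begin{proof}
Let $v$ be a long neighbor by way of $c\in V(T)$. Write $u$ for the apex, $D=D(c)$, $K=K(c)$, $r=|cu|$ and $\ell=|uv|\ge\delta r$. The interior of the triangle $ucv$ lies in $K$, so $v$ faces $T$. It remains to show that $uv$ is accepted. This is clear for a wall, so assume that the open segment $uv$ lies in $K$.

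Choose a frame with $|v_x-u_x|\le\eps h/4$, where $h=v_y-u_y$. We have $\cos\angle cuv=\ell/(2r)\ge20\eps$. Every $p\in\Gamma_\eps(u)$ has $\angle puv<2\eps$, and so $\cos\angle cup\ge0.9\,\ell/(2r)$. By~\eqref{eq:disk}, the triangle $\Delta_u=\Delta_\eps(u,0.8h)$ lies in $D$. Lemma~\ref{lem:beam} gives a thin beam $T_u$ with $T_u\cap\Delta_u=K\cap\Delta_u$ and $h(T_u)\ge0.8h$. The points of $uv$ close to $u$ see $v$, so also $h(T_u)\le h$. In the opposite frame we obtain $\Delta_v$ and $T_v$ in the same way. Both beams contain the midpoint of $uv$.

Let $\lambda$ be the power of two with $\eps h/20<\lambda\le\eps h/10$. Both $T_u$ and $T_v$ register at scale $\lambda$. Let $q$ be a point of $uv$ with $q_y\in\lambda\Z$, at height within $\lambda$ of the midpoint. Let $g\in\lambda\Z^2$ be a point at the same height with $|qg|\le\lambda$. Seen from either $u$ or $v$, a point of the segment $qg$ has vertical distance between $0.4h$ and $0.6h$, and horizontal distance at most $0.15\eps h+0.1\eps h<0.4\eps h$. So $qg\subseteq\Delta_u\cap\Delta_v$.

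Walk from $q$ towards $g$, and stop at $g$ or at the first point that is not free. We stop at a point of $K$ or on a bounding side of $K$. This defines an anchor that is held by $K$ and registered by both $T_u$ and $T_v$. Some point $p$ lies in $K$ and in all beams of the corresponding group. It sees all their apexes, and it sees no vertex in $D$. So $D$ contains no apex of the group. Hence $uv$ is a Delaunay edge of the group, and it is accepted.
\end{proof}

\subpar{Bounding the cost:} The groups are formed by sorting and have total size $O(N)$. Triangulating them is one batch, which gives $O(N)$ accepted pairs. In each frame we sort, around each vertex, its walls, its accepted pairs and one direction from each of its thin beams. A scan then assigns each pair to the beams that it faces. The lists have total length $O(N)$, which proves Theorem~\ref{thm:long}.

\section{Short Neighbors}
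\label{sec:short}

Here we prove Theorem~\ref{thm:short}. Fix a frame. If $v$ is a short neighbor of a beam at $u$, then $u$ and $v$ have wide beams that overlap and are much higher than $|uv|$. We collect the wide beams into clusters, so that each beam is in $O(1)$ clusters, every such pair shares a cluster, and the members of a cluster are safe for each other.

\paragraph{Overlapping Cones.} Safety will come from the following lemma on right-angled cones.

\begin{lemma}
\label{lem:safe}
Let $u\ne v$ be vertices. Let $R$ and $R'$ be rooms of $\Delta_1(u,h)$ and $\Delta_1(v,h')$, with $u\in\cl R$, $v\in\cl{R'}$ and $R\cap R'\ne\emptyset$. Let $D$ be a disk with $u\in\partial D$ and center $c\in\Gamma_1(u)$. If some room $K$ of $D$ meets $R$, then $v\notin D$.
\end{lemma}
\begin{proof}
Use orthonormal coordinates $(p_1,p_2)$ in which $u$ is the origin and $\Gamma_1(u)$ is the open positive quadrant. Let $z\in R\cap R'$. It exceeds both $u$ and $v$ in both coordinates, and it sees both. Since $R$ and $R'$ are rooms,
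\begin{equation}
\label{eq:z}
\text{$z$ sees no vertex of $\Gamma_1(u)\cup\Gamma_1(v)$ that is lower than $z$.}
\end{equation}
Suppose that $v\in D$. By~\eqref{eq:disk}, $v$ is not in the negative quadrant. By~\eqref{eq:z}, it is not in the positive one. By symmetry, assume $v_1>0>v_2$. The point $a=(v_1,0)$ is closer to $c$ than $v$ is. So the closed triangle $uva$, apart from $u$, lies in $D$.

Among the vertices other than $u$ in the closed triangle $uvz$, let $w$ minimize $\angle zuw$. Let the ray $uw$ meet the side $zv$ at $w'$, and let $U$ be the interior of the triangle $uzw'$. Then $U$ contains no vertex. A wall meeting $U$ would cut through it, and so would contain a point of $uz\cup zw'$ other than $u$ and $w'$. All such points are free. Hence $U$ is free, and $z$ sees $w$.

We claim that $w\in D$. This is clear if $w=v$. Otherwise $w$ is interior to the triangle $uvz$, so $w_1>0$ and $w_2>v_2$. Then~\eqref{eq:z} gives $w_2\le0$ and $w_1\le v_1$. As $w$ is on the same side of the line $uv$ as $z$, it lies in the triangle $uva$, and the claim follows.

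The convex free set $R\cap D$ meets $K$, so it lies in $K$. It is open, and it contains the points of $uz$ close to $u$, because $\angle cuz<\pi/2$. Thus it meets $U$, and the convex free set $U\cap D$ also lies in $K$. Then $w\in\cl K\cap D$, a contradiction.
\end{proof}

\paragraph{The Quadtrees.} We use three shifted quadtrees, a standard device (see e.g.~\cite{Chan98}). For $t\in\{0,1,2\}$, the squares of \textit{level} $k\in\Z$ are
\[
2^k\Big([0,1)^2+i+(-1)^k\,\tfrac t3\,(1,1)\Big),\qquad i\in\Z^2 .
\]
For fixed $t$, every square lies in a \textit{parent} square of the next level. At level $k$, the three grids have no line in common, and parallel lines are at least $2^k/3$ apart. Suppose $2^k>3|uv|$. Then at most one grid separates $u_x$ from $v_x$, and at most one separates $u_y$ from $v_y$. So $u$ and $v$ share a square of level $k$ for some $t$.

We use only the levels with $g\le2^k\le6d$, where $g$ is the smallest gap between $y$-coordinates of vertices, and $d$ is the sum of the side lengths of their bounding box. Everything below is done for each of the three shifts.

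\paragraph{The Clusters.} A \textit{tag} $\tau$ is either the symbol $*$ or a side of a wall. A \textit{node} is a pair $(Q,\tau)$ of a square and a tag, and its parent is the parent of $Q$ with the same tag. Let $Q$ have side length $\lambda$ and lower left corner $(x_Q,y_Q)$, and let $L_Q$ be the line $y=y_Q+8\lambda$. The height of $L_Q$ above any point of $Q$ is in $(7\lambda,8\lambda]$.

A wide beam $W$ with apex $w\in Q$ \textit{supports} the node $(Q,\tau)$ if $h(W)\ge10\lambda$ and one of the following holds.
\begin{enumerate}\itemsep.1em
\item $\tau=*$ and $L_Q\cap\Gamma_{1/4}(w)\subseteq W$. The anchor of the node is then the point $(x_Q,y_Q+8\lambda)$, which lies in this set.
\item $\tau$ is a bounding side of $W$, and its line meets $L_Q$ inside $\Gamma_{1/2}(w)$. The anchor of the node is then this intersection point, with side $\tau$.
\end{enumerate}
The anchor $z$ depends only on the node, and every supporting beam holds it. Its horizontal distance from the apex of a supporting beam is less than $4\lambda$, and so its horizontal distance from any point of $Q$ is less than $5\lambda$. Thus the anchor of a supported node satisfies
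\begin{equation}
\label{eq:anchor}
z\in\Delta_1(p,9\lambda)\qquad\text{for every }p\in Q .
\end{equation}

Fix $W$ and $\tau$. By convexity, condition 1 or 2 holds exactly when the height of $L_Q$ above $w$ lies in a certain interval. This height increases with the level. So the nodes with tag $\tau$ that $W$ supports form a path, given by an interval $[k_0,k_1]$ of levels that can be computed from the description of $W$. The path is nonempty for at most three tags.

A node is \textit{linked} if some beam supports both it and its parent. The \textit{root} of a node is the first unlinked node reached by following parents, starting with the node itself. All nodes of one path have the same root. The \textit{cluster} of a root consists of the beams that have a path with this root.

\begin{lemma}
\label{lem:chain}
Let $W$ be a beam with apex $w$ in the cluster of a root with side length $\lambda^*$. Then $\Delta_1(w,9\lambda^*)$ has a room $R_W$ that holds the anchor of the root, has $w$ in its closure, and contains all points of $W\cap\Gamma_1(w)$ sufficiently close to $w$.
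\end{lemma}
\begin{proof}
We follow the nodes from one that $W$ supports up to the root. At a node of side length $\lambda$ we maintain a room $R$ of $\Delta_1(w,9\lambda)$ that holds its anchor, and each room contains the previous one. At the first node we take $R=W\cap\Delta_1(w,9\lambda)$. This set holds the anchor by~\eqref{eq:anchor}, is a room by Lemma~\ref{lem:room}(c), and has $w$ in its closure.

Suppose that the current node $(Q,\tau)$ is linked by a beam $W'$ with apex $w'\in Q$. Since $W'$ supports the parent, $h(W')\ge20\lambda$. We claim that
\begin{equation}
\label{eq:cover}
\Delta_1(w,18\lambda)\subseteq\Delta_1(w,9\lambda)\cup\Delta_2(w',h(W')).
\end{equation}
Let $p\in\Gamma_1(w)$ have height $b\in[9\lambda,18\lambda)$ above $w$. Then
$|p_x-w'_x|<b+\lambda\le2(b-\lambda)<2(p_y-w'_y)$ and $p_y-w'_y<19\lambda$, which proves~\eqref{eq:cover}.

Both $R$ and $W'$ hold the current anchor, so they have a common point $q$. It sees no vertex in either set on the right of~\eqref{eq:cover}. Hence $q$ lies in a room $R^+$ of $\Delta_1(w,18\lambda)$. This room contains the convex free sets $R$ and $W'\cap\Delta_1(w,18\lambda)$. The second of them holds the anchor of the parent, by~\eqref{eq:anchor}. We continue with $R^+$.
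\end{proof}

\subpar{Remark:} The two apertures are what makes the induction work. The wide beam $W$ may end far below the root, but the vertices that stop the wide beams of the chain cannot obstruct the narrower cone $\Gamma_1(w)$. No error accumulates, however long the chain is, because all earlier apexes lie in the current square.

\vspace{0.15cm}
The rooms $R_W$ of one cluster have a common point. If two beams of a cluster had the same apex, their rooms would coincide. By convexity the beams would then come from the same wedge. So the apexes in a cluster are distinct.

\paragraph{The Lists.} Each thin beam $T$ \textit{starts in} exactly one wide beam of the same frame and apex, namely the one that contains the points of $T$ close to the apex. At most one thin beam starts in each wide beam. We compute the Delaunay triangulation of the apexes of each cluster. For each of its edges $uv$, taken in both orders, let $W$ be the beam of the cluster with apex $u$. If a thin beam $T$ starts in $W$, we add $v$ to the list of $T$.

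\begin{lemma}
\label{lem:clustersafe}
Let the thin beam $T$ start in $W$. Then the apex of every other beam in a cluster of $W$ is safe for $T$.
\end{lemma}
\begin{proof}
Let $u$ be the apex of $W$, let $W'$ be the other beam, and let $c\in V(T)$. The points of $uc$ close to $u$ lie in $K(c)$ and in $R_W$. Apply Lemma~\ref{lem:safe} to $R_W$, $R_{W'}$ and $D(c)$.
\end{proof}

\begin{lemma}
Every short neighbor of $T$ is in the list of $T$.
\end{lemma}
\begin{proof}
Let $v$ be a short neighbor by way of $c\in V(T)$. Write $u$ for the apex, $D=D(c)$, $K=K(c)$ and $r=|cu|$, so that $|uv|<r/200$. In the frame of $T$, both $c-u$ and $c-v$ make an angle of less than $1^\circ$ with the $y$-axis. Every direction of $\Gamma_2$ therefore makes an angle of less than $65^\circ$ with each of them. Since $\sqrt5/3<2\cos65^\circ$, it follows from~\eqref{eq:disk} that $\Delta_2(u,r/3)$ and $\Delta_2(v,r/3)$ lie in $D$. Both triangles meet $K$, along $uc$ and $vc$. Lemma~\ref{lem:beam} gives wide beams $W_u$ and $W_v$, of height at least $r/3$, that agree with $K$ in these triangles. The beam $T$ starts in $W_u$.

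Let $\lambda$ be the power of two with $3|uv|<\lambda\le6|uv|$. Choose a shift for which $u$ and $v$ lie in a common square $Q$ of side length $\lambda$. Note that $10\lambda<r/3$. Let
\[
J=L_Q\cap\big(\Gamma_{1/4}(u)\cup\Gamma_{1/4}(v)\big).
\]
This is a segment, because both of its parts contain $(x_Q,y_Q+8\lambda)$. Its points have horizontal distance less than $3\lambda$ from both $u$ and $v$. So $J\subseteq\Gamma_{1/2}(u)\cap\Gamma_{1/2}(v)$, and $J$ lies in both triangles. It meets $K$ at the point where $uc$ crosses $L_Q$.

If $J\subseteq K$, then $W_u$ and $W_v$ both support $(Q,*)$. Otherwise $J$ contains a point on the chord of a bounding side $\sigma$ of $K$. Then $\sigma$ bounds both beams, and both support $(Q,\sigma)$. In either case $W_u$ and $W_v$ are in a common cluster. By Lemma~\ref{lem:clustersafe}, $D$ contains no apex of this cluster, so $uv$ is one of its Delaunay edges.
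\end{proof}

\subpar{Bounding the cost:} There are $O(N)$ paths, but a path may contain many nodes, so we find the roots without listing the nodes. Call the last node of a path its \textit{top}. The root of a path is the top of some path. Indeed, if it is not the top of the given path, then it is supported by the beam that links the preceding node, and that beam cannot support its parent. So the root of a path is the first unlinked top at or above its own top.

We sort the paths by tag, and within a tag by the position of the apex in the depth-first order of the quadtree, as in~\cite{BET99}. We include in this sort an opening and a closing bracket for each distinct top. A top $(Q,\tau)$ then corresponds to an interval $I$ of ranks, which contains exactly the paths with tag $\tau$ and apex in $Q$. Two batches of ray shooting complete the computation.
\begin{enumerate}[(i)]\itemsep.1em
\item Draw a path with rank $j$ and levels $[k_0,k_1]$ as the segment $\{j\}\times[k_0,k_1]$. A top of level $k$ with interval $I$ is linked if and only if $I\times\{k+\frac12\}$ meets such a segment. One horizontal ray decides this.
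\item Draw each unlinked top as the segment $I\times\{k\}$. These segments are disjoint. The root of a path is the first one hit by the upward ray from $(j,k_1-\frac12)$.
\end{enumerate}
Sorting by root gives the clusters. Over all frames and shifts they have total size $O(N)$. Triangulating them is one batch, and each Delaunay edge gives at most two list entries. This proves Theorem~\ref{thm:short}.

\section{Computing the Beams}
\label{sec:beams}

It remains to implement Step~1 of Section~\ref{sec:overall}. In internal memory such cone neighbors are found by a plane sweep~\cite{Clarkson87}, and related spanners among obstacles have been constructed I/O-efficiently~\cite{MSZ01}. We give a construction that uses only our primitives.

\begin{lemma}
\label{lem:computebeams}
Every beam has at most two bounding sides. The heights and bounding sides of all beams can be computed with $O(1)$ batches.
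\end{lemma}

Fix a frame and $m\in\{\eps,2\}$. The wedges are found by sorting the walls around each vertex. Let $T$ be the beam of a wedge at $u$, and let $\Delta=\Delta_m(u,h(T))$.

\paragraph{Bounding Walls.} If the left side of the wedge lies on a wall incident to $u$, let $s_L$ be that wall, with \textit{contact point} $u$. Otherwise let $s_L$ be the first wall hit by the left boundary ray of $\Gamma_m(u)$, if there is one, and let its contact point be the point hit. Define $s_R$ symmetrically. Two batches of ray shooting find these walls for all wedges.

The chord of a bounding wall does not have both ends on the top side of $\Delta$. So it has an end $q$ on a boundary ray, below the top. If $q=u$, the wall is incident to $u$ and bounds the wedge. Otherwise $\cl T$ contains the segment $uq$, and a wall crossing the interior of this segment would enter $T$. In both cases the wall is $s_L$ or $s_R$. Conversely, each of $s_L$ and $s_R$ bounds $T$ if its contact point is below the top of $\Delta$. It therefore suffices to compute $h(T)$.

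\paragraph{Candidates.} Suppose that $h(T)$ is finite, and let $w\in\cl T$ be the vertex that defines it. Let $I$ be the intersection of $\cl T$ with the top side of $\Delta$. It is a segment, possibly a single point, that contains $w$. If $I$ is the whole top side, then $T=\Delta$, and $w$ is the lowest vertex in $\Gamma_m(u)$. This is a dominance minimum, with coordinates $my+x$ and $my-x$ and weight $y$.

Otherwise some end of $I$, say the left one, lies inside $\Gamma_m(u)$ and on a bounding wall $s$. If this end is $w$, then $w$ is an endpoint of $s$. If not, the leftward ray from $w$ hits $s$ first, since a wall crossing the interior of $I$ would enter $T$. Let $y_0$ be the infimum of the heights of $s\cap\Gamma_m(u)$. We claim that $w$ is then the lowest vertex $p$ such that
\begin{equation}
\label{eq:query}
\text{the leftward ray from $p$ first hits $s$},\qquad p_y>y_0,\qquad p_x-mp_y<u_x-mu_y .
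\end{equation}
The vertex $w$ satisfies these conditions. Suppose that a lower vertex $p$ satisfies them too. Its ray hits $s$ at a point $q$ of the chord, and the last inequality puts $p$ in $\Delta$. The open segment $qp$ is free and leaves the chord on the side of $T$. So $p\in\cl T\cap\Delta$, which is impossible.

To answer the queries~\eqref{eq:query}, we shoot leftward rays from all vertices, and sort the vertices by the wall hit and then by height. A query asks for the first entry after a given position whose key $p_x-mp_y$ is below a threshold. Draw each entry as a vertical segment at its position, from its key up to a value above all keys and thresholds. The query is then a horizontal ray. The case of the right end of $I$ is symmetric.

Thus $O(1)$ batches give each wedge $O(1)$ candidates, among them $w$: the lowest vertex of the cone, the endpoints of $s_L$ and $s_R$, and the answers to the leftward and rightward queries for both walls.

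\paragraph{Selection.} We keep a candidate $p$ if it lies in $\Gamma_m(u)$ and in the closed angular range of the wedge, and the open segment $up$ crosses neither $s_L$ nor $s_R$ transversally. The vertex $w$ is kept, because the segment $uw$ lies in $\cl T$. A candidate in $\Delta$ is not in $\cl T$, so it is behind a bounding side. If that wall is incident to $u$, the candidate is outside the angular range. If not, $up$ crosses the chord of that wall. So the lowest remaining candidate is $w$. If $h(T)=\infty$, the same argument shows that no candidate remains. This proves Lemma~\ref{lem:computebeams}.

\section{Concluding Remarks}

We have shown that the constrained Delaunay triangulation can be built within the sorting bound for any number of constraints. Randomization enters only through the subroutine for ordinary Delaunay triangulations, so a deterministic bound for that problem carries over. The constants in the reduction are large, mainly because of the number of frames, and we have not tried to reduce them. Two questions remain. Can the groups be chosen economically enough for practical use? Can the rounding to grids be avoided, so that the reduction uses only algebraic predicates?

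\appendix

\section{Convexity of Rooms}
\label{app:rooms}

\begin{proof}[Proof of Lemma~\ref{lem:room}]
If $p$ sees a vertex of $X$, then that vertex is in $\cl K$, so $K$ is not a room. Assume now that $p$ sees no vertex in $X$. Let $S_p$ be the set of walls that have a point in $X$ seen by $p$.

Let $s\in S_p$, and let $q\in s\cap X$ be seen by $p$. Then $q$ is in the relative interior of $s$, and $p$ is not on the line of $s$. Let $Z$ be the compact set formed by all vertices and all walls other than $s$. The closed segment $pq$ misses $Z$. Slide $q$ along $s\cap X$, and suppose that at some first moment the closed segment $pq$ meets $Z$. Let $o$ be the point of $Z$ on it that is nearest to $p$.

The point $o$ lies in $X$ and is seen by $p$, so it is not a vertex. It is therefore in the relative interior of another wall $s'$, and $o\ne q$. The wall $s'$ is not collinear with $pq$, by the choice of $o$. So it crosses the open segment $pq$ transversally, and it also did so slightly earlier, a contradiction. We conclude that $p$ sees all of $s\cap X$, and that $s$ has no endpoint in $X$. Hence $s\cap X$ is the full intersection of $X$ with the line of $s$.

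Let $K'$ be the set of points of $X$ that lie strictly on the same side as $p$ of the line of every wall in $S_p$. For $q\in K'$, the closed segment $pq$ is free. Otherwise its first point that is not free would be seen by $p$, and would lie on a wall of $S_p$. So $K'\subseteq K$. The boundary of $K'$ inside $X$ lies on the walls of $S_p$, so $K'=K$.

By convexity, $p$ sees every point of $\cl K\cap X$. Hence this set contains no vertex, and the bounding walls are exactly those of $S_p$. This proves (a) and (b). For (c), the set $K\cap Y$ is convex and is a union of components of $Y\cap\cF$, and its closure contains no vertex of $Y$.
\end{proof}

\section{The Primitives in Other Models}
\label{app:models}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
The frames, the cone slopes and the initial small rotation can all be chosen rational, with $O(1)$ words each. Every number used by the reduction is then a ratio of integers of $O(1)$ words, and the computation on a single record takes constant time. To sort such ratios, we scale them and round them to integers of $O(1)$ words. The depth-first order of a quadtree is the order of the interleaved coordinates. It remains to implement the four primitives.

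(i) With $N$ processors, sorting~\cite{Cole88} and scanning take $O(\log N)$ time. So do ray shooting and dominance minima, by the plane-sweep tree and the three-dimensional maxima algorithm of~\cite{ACG89}. To a set of $n\ge2$ vertices that is to be triangulated we assign $n$ processors. The algorithm of Reif and Sen~\cite{RS92} finishes within $O(\log n)$ time with probability at least $1-1/n$, and we restart it whenever it exceeds this time. For any constant $a$, a total of $\lceil a\log N/\log n\rceil$ attempts take $O(\log N)$ time, and they all fail with probability at most $N^{-a}$. A union bound over the $O(N)$ sets completes the argument.

(ii) Sorting takes $O(N\log\log N)$ time~\cite{Han04}. After reduction to ranks, dominance minima take the same time, by a sweep that keeps a staircase in a van Emde Boas tree~\cite{GBT84}. Chan and P\u{a}tra\c{s}cu~\cite{CP10} solve trapezoidal decomposition, offline point location and Delaunay triangulation in $n\cdot2^{O(\sqrt{\log\log n})}$ expected time on inputs of size $n$. This covers the two remaining primitives.
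\end{proof}

\end{document}
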